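\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathbb W}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\ku}{k^{\uparrow}}
\newcommand{\kd}{k^{\downarrow}}

\title{Instantaneous Control with a Positive Lead Time:\\ Optimal Reflection When the Adjustment Regions Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The content of a storage system moves at random and incurs a convex holding cost. At proportional costs, it can be lowered at once or raised after a lead time. Xu, Zhang and Zhang proved that a state-dependent two-sided reflection minimizes the discounted cost when the noise is Brownian, the holding cost is Lipschitz, and no state calls for both kinds of adjustment. We remove the last hypothesis, which fails for coercive holding costs whenever adjustments are cheap enough. We also allow any convex holding cost of polynomial growth and any L\'evy noise with the matching moment. The least two-sided reflection exists along every path and is an optimal policy. If the noise has a Gaussian component, it is the only reflection along every path and the only optimal policy, even when the holding cost is piecewise linear.
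\end{abstract}

\section{Introduction}

A stock of goods or cash moves at random and is charged for at a rate that is convex in its level. Its manager can dispose of content, with immediate effect, and can order more, which arrives $\ell$ time units later. Each unit ordered or disposed of has a price. The aim is to minimize the expected discounted cost over an infinite horizon.

For $\ell=0$ and Brownian noise it is optimal to reflect the content at two levels \citep{HT}. For $\ell>0$ the state is the whole profile of scheduled arrivals. \citet{XZZ} identified two regions of profiles, $\D^\uparrow$ and $\D^\downarrow$, which call for an order and for a disposal. Their main theorem says that the two-sided reflection keeping the state out of both regions is optimal. It assumes Brownian noise, a Lipschitz and piecewise $C^2$ holding cost, and the separation condition
\begin{equation}\label{sep}
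\D^\uparrow\cap\D^\downarrow=\emptyset .
\end{equation}
They leave aside the case in which the regions overlap.

Separation is a real restriction. A manager with too much on hand and nothing on order may do best to discard the surplus and to order at the same moment. Proposition~\ref{overlap} shows that this happens whenever the adjustment costs are small. Separation is also central to the existing proof. It forces the noise to travel a fixed distance between an order and a disposal, so the two alternate only finitely often in bounded time. Without it, an order might provoke a disposal, and that disposal another order, with no time passing.

Our main result, Theorem~\ref{main}, dispenses with \eqref{sep}. For L\'evy noise and a convex holding cost of polynomial growth, the least two-sided reflection is optimal. If the noise has a Gaussian component, the reflection is unique along every path and no other policy is optimal. In particular, for Brownian noise the structure of the optimal policy is determined for all lead times and all positive adjustment costs.

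The proof has four steps. (1) Use submodularity to obtain a greatest optimal policy, and show that it keeps the state out of both regions. (2) Construct, path by path, the least adjustments that do the same. These lie below the greatest optimal policy. (3) Show that following them for a time $\delta$ and then catching up with that policy loses only $o(\delta)$. This gives optimality without an HJB equation or any regularity of the regions. (4) Prove that the optimal disposal responds strictly to the early part of the profile, which rules out a second reflection. A related argument rules out a second optimal policy.

Section~\ref{lit} reviews earlier work and Section~\ref{model} sets out the model. Sections~\ref{conv} and~\ref{prop} carry out step (1), and Section~\ref{pol} the other steps. Section~\ref{disc} discusses extensions and limits. The more technical proofs are in the Appendix.

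\section{Literature Review}\label{lit}

Without a lead time, the Brownian problem with convex costs was solved by \citet{HT}. \citet{BY} prove that double barriers are optimal for L\'evy processes with one-sided jumps. \citet{NY} treat one-sided control with jumps in both directions, and \citet{MO} study two-sided long-run control. When all adjustments share one delay, a change of variable removes it; see \citet{AFPV}. That reduction is unavailable when only orders are delayed.

In several dimensions, identifying an optimal singular control with a reflection is difficult because little is known about the free boundary; see \citet{SS}, \citet{Kruk} and \citet{DF}. In infinite dimensions, \citet{FFRR1,FFRR2} obtain first-order conditions and smooth fit for spatial monotone follower problems, which have no lead time. We know of no result for the present model beyond that of \citet{XZZ}.

From \citet{XZZ} we take the state space, the $L^\natural$-convexity on it, the monotonicity of the regions and the notion of two-sided reflection. We prove all the properties we need, since our assumptions are weaker. The lattice arguments go back to \citet{Topkis} and, for inventory models, \citet{Zipkin}. Viewing a reflection as a least element is standard in queueing theory \citep{Whitt}. So is the use of the theorem of \citet{Komlos} in singular control \citep{RS}. Our formula for the marginal cost is in the spirit of \citet{KS} and \citet{NY}.

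\section{Model Description}\label{model}

\subsection{Problem Formulation}

Let $\Omega$ be the set of c\`adl\`ag paths $\omega:[0,\infty)\to\R$ with $\omega_0=0$. Under $\PP$, the coordinate process $X$ is a L\'evy process with Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\nu$. We use its natural filtration with the usual augmentation. The lead time $\ell$, the discount rate $\gamma$ and the unit costs $\ku,\kd$ are positive. The letter $M$ denotes constants that may change from line to line.

\begin{assumption}\label{ass}
The holding cost $h:\R\to[0,\infty)$ is convex. For some $p\ge1$, $h(v)\le M(1+|v|^p)$ and $\E|X_1|^p<\infty$.
\end{assumption}

This assumption is in force throughout. Write $\|\omega\|_t=\sup_{s\le t}|\omega_s|$ and let $h'$ be the right derivative of $h$. Then $|h'(v)|\le M(1+|v|^p)$, and $\E\|X\|_t^p\le M(1+t)^p$ \citep[Theorem 25.18]{Sato}.

\begin{enumerate}
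\item \emph{States.} Let $\D$ be the set of nondecreasing right-continuous functions $x:[0,\infty)\to\R$ that are constant on $[\ell,\infty)$, and let $\|x\|=\sup_u|x(u)|$. Here $x(u)$ is the content plus the orders due within time $u$. Real numbers are identified with constant functions, and $\e=\one_{[\ell,\infty)}$.
\item \emph{Decisions.} A \emph{schedule} is a pair $\pi=(U,D)$ of nonnegative, nondecreasing, right-continuous functions, equal to zero at negative times. They record cumulative orders and disposals. A \emph{policy} is an adapted random schedule. Schedules are ordered pointwise in both components.
\item \emph{Dynamics.} The state and the content at time $t\ge0$ are
\begin{equation}\label{dyn}
x_t(u)=x(t+u)+X_t+U_{t-(\ell-u)^+}-D_t,\qquad H_t=x_t(0).
\end{equation}
Thus $x_0$ is the state after any adjustment at time $0$. Decorations on a policy carry over to its state and content.
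\end{enumerate}

Let $C_t(\pi)=\int_0^te^{-\gamma s}h(H_s)\,ds+\int_{[0,t]}e^{-\gamma s}(\ku dU_s+\kd dD_s)$ be the cost up to time $t$. By Tonelli's theorem, the total expected cost is
\begin{equation}\label{cost}
J(x,\pi)=\E C_\infty(\pi)=\E\int_0^\infty e^{-\gamma t}f_t(\pi)\,dt,\qquad f_t(\pi)=h(H_t)+\gamma\ku U_t+\gamma\kd D_t .
\end{equation}
The optimal cost is $V(x)=\inf_\pi J(x,\pi)$.

These definitions extend to the separable Banach space $\LL$ of functions in $L^p(e^{-\gamma t}dt)$ that are constant on $[\ell,\infty)$. Convergence of states always refers to $\LL$. The map $t\mapsto x_t$ is right-continuous, and Helly's theorem shows that $\{x\in\D:\|x\|\le R\}$ is compact. The function $J$ is jointly convex and $0\le V\le J(\cdot,0)$. Hence $V$ is convex and bounded on bounded sets, and so it is continuous on $\LL$.

\subsection{The Optimality Condition}

Say that $\pi'$ \emph{continues $\pi$ at $t$} if $\pi'=\pi$ on $[0,t)$ and $\pi'_t\ge\pi_t$. Put
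\[
J_t(x,\pi)=\E\big[C_t(\pi)+e^{-\gamma t}V(x_t)\big].
\]

\begin{proposition}\label{dp}
For $x\in\D$, $J_t(x,\pi)$ is the infimum of $J(x,\pi')$ over the policies $\pi'$ that continue $\pi$ at $t$.
\end{proposition}

The proof is in the Appendix. It follows that $V(x)\le J_t(x,\pi)\le J(x,\pi)$.

\section{$L^\natural$-convexity and the Greatest Optimal Policy}\label{conv}

\citet{XZZ} obtain the first inequality below from periodic review approximations. It can also be read off from \eqref{cost}.

\begin{theorem}\label{lnat}
For $x,x'\in\LL$, $\beta,\beta'\in\R$ and policies $\pi,\pi'$,
\begin{gather*}
V\big((x\vee x')-(\beta\vee\beta')\big)+V\big((x\wedge x')-(\beta\wedge\beta')\big)\le V(x-\beta)+V(x'-\beta'),\\
J(x,\pi\vee\pi')+J(x,\pi\wedge\pi')\le J(x,\pi)+J(x,\pi').
\end{gather*}
\end{theorem}

\begin{proof}
Use $\pi$ from $x-\beta$ and $\pi'$ from $x'-\beta'$. Set $\mathsf U=x(\ell)+U$ and $\mathsf D=\beta+D$, and define $\mathsf U',\mathsf D'$ likewise. The first content is $\mathsf Y_t+X_t-\mathsf D_t$, where $\mathsf Y_t=x(t)$ for $t<\ell$ and $\mathsf Y_t=\mathsf U_{t-\ell}$ for $t\ge\ell$. The pair
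\[
\big(\mathsf U\vee\mathsf U'-x(\ell)\vee x'(\ell),\ \mathsf D\vee\mathsf D'-\beta\vee\beta'\big)
\]
is a policy. Its content from $(x\vee x')-(\beta\vee\beta')$ is $\mathsf Y\vee\mathsf Y'+X-\mathsf D\vee\mathsf D'$. The same holds for minima. Passing to these two policies preserves the sum of the linear terms in \eqref{cost}. It does not increase the sum of the holding costs, because $(y,d)\mapsto h(y+X_t-d)$ is submodular. Taking infima gives the first claim. The second is the case $x=x'$, $\beta=\beta'=0$.
\end{proof}

\begin{proposition}\label{exist}
Let $x\in\D$. Every minimizing sequence of policies has a subsequence whose Ces\`aro means converge $dt\otimes\PP$-a.e.\ to an optimal policy. There is an optimal policy $\bar\pi$ that almost surely lies above any given optimal policy.
\end{proposition}

\begin{proof}
A minimizing sequence is bounded in $L^1(e^{-\gamma t}dt\otimes\PP)$. By Koml\'os's theorem, the Ces\`aro means of a subsequence converge a.e.\ to an integrable limit. Take a countable dense set of times at which the convergence is almost sure. Right limits along this set define a policy that equals the limit a.e. It is optimal by convexity and Fatou's lemma.

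By Theorem~\ref{lnat}, the optimal policies are closed under $\vee$. So there is an increasing sequence of them along which $\E\int_0^\infty e^{-\gamma t}(U_t+D_t)\,dt$ tends to its supremum over optimal policies, which is finite. Its limit $\bar\pi$ is optimal and attains the supremum. Hence $\pi\vee\bar\pi=\bar\pi$ for every optimal $\pi$.
\end{proof}

\section{Properties of the Optimal Cost Function}\label{prop}

\subsection{The Adjustment Regions}

An adjustment can always be made at time $0$. Hence, for $x\in\LL$, the convex functions
\[
\phi^\uparrow_x(\alpha)=\ku\alpha+V(x+\alpha\e),\qquad \phi^\downarrow_x(\beta)=\kd\beta+V(x-\beta)
\]
are nondecreasing on $\R$. Both tend to $+\infty$. Let $a(x)$ and $b(x)$ be their largest minimizers, with the value $-\infty$ if there is no minimizer. Thus $a(x)\ge\alpha$ exactly when $\phi_x^\uparrow$ is constant on $(-\infty,\alpha]$, and similarly for $b$. Define
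\[
\D^\uparrow=\{x\in\D:a(x)>0\},\qquad \D^\downarrow=\{x\in\D:b(x)>0\},\qquad \W=\D\setminus(\D^\uparrow\cup\D^\downarrow).
\]
By Lemma~\ref{trunc} below, $\D^\uparrow$ and $\D^\downarrow$ are the states at which a positive order or disposal is optimal. \citet{XZZ} locate these regions through marginal costs. The present definition needs no derivatives.

\begin{lemma}\label{mono}
The functions $a,b:\LL\to[-\infty,\infty)$ are upper semicontinuous. Moreover:
\begin{enumerate}
\item $a(x+w\e)=a(x)-w$ and $b(x+w)=b(x)+w$ for $w\in\R$.
\item $a(x)\le a(x')$ if, for some $w\ge0$, $x\le x'+w$ with equality on $[\ell,\infty)$.
\item $b(x)\le b(x')$ if $x\le x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{a\ge\alpha\}$ and $\{b\ge\beta\}$ are closed because $V$ is continuous. Part 1 follows from the definitions. For $\alpha,\beta\ge0$, Theorem~\ref{lnat} gives
\begin{align*}
V(y'+\alpha\e)-V(y')&\le V(y+\alpha\e)-V(y)&&\text{if } y\le y',\ y(\ell)=y'(\ell),\\
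V(y-\beta+\alpha\e)-V(y-\beta)&\le V(y+\alpha\e)-V(y),\\
V(y'-\beta)-V(y')&\le V(y-\beta)-V(y)&&\text{if } y\le y'.
\end{align*}
In part 2, the increments of $\phi^\uparrow_{x'}$ are therefore at most those of $\phi_x^\uparrow$. They are nonnegative, so $\phi^\uparrow_{x'}$ is constant wherever $\phi^\uparrow_x$ is. Part 3 follows in the same way from the last inequality.
\end{proof}

In particular, $b$ is either finite on all of $\D$ or identically $-\infty$ there. Define
\[
c=\sup\{v:h'(v)<\gamma\kd\}\in(-\infty,\infty],\qquad \widehat D_t(U)=\sup_{s\le t}\big(x(s)+X_s+U_{s-\ell}-c\big)^+ .
\]

\begin{lemma}\label{trunc}
Let $x\in\D$.
\begin{enumerate}
\item $\bar\pi_0=(a(x)^+,b(x)^+)$ almost surely.
\item Replacing $D$ by $D\wedge\widehat D(U)$ in a policy does not increase $f_t$ at any time. Every optimal policy satisfies $D\le\widehat D(U)$.
\item $b(x)\le x(0)-c$.
\end{enumerate}
\end{lemma}

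\begin{proof}
By the zero--one law, $\bar U_0$ is a constant $\alpha$. Removing this order from $\bar\pi$ leaves a policy for $x+\alpha\e$, so $\phi_x^\uparrow(\alpha)\le\phi^\uparrow_x(0)$. Hence $\alpha\le a(x)^+$. Conversely, it is optimal to order $a(x)^+$ and then act optimally. Disposals are treated in the same way.

If $D_t>\widehat D_t(U)$, the replacement raises $H_t$ to a level at most $c$. Since $h(v)-\gamma\kd v$ is strictly decreasing on $(-\infty,c]$, it strictly lowers $f_t$. This proves part 2. Parts 1 and 2 give $b(x)^+\le(x(0)-c)^+$. Applying this to $x+w$ with $w$ large gives part 3.
\end{proof}

\subsection{Schedules That Avoid Both Regions}

Call a schedule \emph{confining} for $(x,\omega)$ if $x_t\in\W$ for all $t\ge0$, where $X=\omega$ in \eqref{dyn}.

\begin{lemma}\label{comp}
Fix $x\in\D$ and $\omega\in\Omega$.
\begin{enumerate}
\item If $\pi\le\pi'$, then $U_t+a(x_t)\le U'_t+a(x'_t)$ and $D_t+b(x_t)\le D'_t+b(x'_t)$.
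\item A schedule is confining if $x_t\in\W$ for all rational $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x_t+(U'_t-U_t)\e\le x'_t+(D'_t-D_t)$, with equality on $[\ell,\infty)$. Lemma~\ref{mono} gives part 1. For part 2, let $s\downarrow t$ through the rationals. Since $x$ and $U$ are nondecreasing, $x_t-\epsilon_s\le x_s$ with $\epsilon_s=|\omega_s-\omega_t|+D_s-D_t\to0$. Also $\epsilon'_s=x_s(\ell)-x_t(\ell)+\epsilon_s\to0$. Lemma~\ref{mono} gives $b(x_t)\le b(x_s)+\epsilon_s$ and $a(x_t)\le a(x_t-\epsilon_s)\le a(x_s)+\epsilon'_s$.
\end{proof}

\begin{proposition}\label{barconf}
The policy $\bar\pi$ is almost surely confining.
\end{proposition}

\begin{proof}
Fix $t$. Let $\pi^+$ be $\bar\pi$ with an additional order $\alpha=a(\bar x_t)^+$ at time $t$. Since $\ku\alpha+V(\bar x_t+\alpha\e)=V(\bar x_t)$, we have $J_t(x,\pi^+)=J_t(x,\bar\pi)=V(x)$. By Proposition~\ref{dp}, there is a minimizing sequence of policies that continue $\pi^+$ at $t$. Proposition~\ref{exist} then yields an optimal policy with $U_t\ge\bar U_t+\alpha$. Hence $\alpha=0$ almost surely. The same argument gives $b(\bar x_t)\le0$. Now apply Lemma~\ref{comp}.
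\end{proof}

\section{The Optimal Control Policy}\label{pol}

\subsection{Reflection Mappings}

\begin{definition}
A confining schedule $(U,D)$ is a \emph{two-sided reflection} for $(x,\omega)$ if both of the following hold. Given $D$, the function $U$ is the least one that keeps the state out of $\D^\uparrow$. Given $U$, the function $D$ is the least one that keeps it out of $\D^\downarrow$.
\end{definition}

\begin{proposition}\label{least}
For every $x\in\D$ and $\omega\in\Omega$ there is a least confining schedule $\pi^*=\pi^*(x,\omega)$. It is a two-sided reflection, and hence the least one. Moreover:
\begin{enumerate}
\item $U^*_t+D^*_t+\|x^*_t\|\le M(1+t)(1+\|x\|+\|\omega\|_t)$.
\item $\pi^*_{t+s}(x,\omega)=\pi^*_t(x,\omega)+\pi^*_s(x^*_t,\omega_{t+\cdot}-\omega_t)$ for $s,t\ge0$.
\item $\pi_t^*$ is universally measurable in $(x,\omega)$, and $\pi^*(x,X)$ is a policy.
\item $D^*(x,\omega-\varphi)\le D^*(x,\omega)$ for every nondecreasing $\varphi\in\Omega$.
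\end{enumerate}
\end{proposition}

\begin{proof}
We first exhibit a confining schedule. Choose $K>\max\{a(0),0,-c\}$, so that $a(K\e)<0$. By upper semicontinuity there is $\eta\in(0,\ell)$ with $a(K\one_{[\ell-\eta,\infty)})<0$. Set
\[
R_t=K+\|x\|+\|\omega\|_t,\qquad U_t=2R_t(1+t/\eta),\qquad D_t=U_t-R_t .
\]
Then $U_t-U_{t-\eta}\ge2R_t$. It follows that $x_t(0)\le-K\le c$, so $b(x_t)\le0$ by Lemma~\ref{trunc}. It also follows that $x_t(\ell)\ge K$ and
\[
x_t\le K\one_{[\ell-\eta,\infty)}+(x_t(\ell)-K),
\]
with equality on $[\ell,\infty)$. So $a(x_t)\le0$ by Lemma~\ref{mono}.

Let $\pi^*$ be the pointwise infimum of all confining schedules. It is nondecreasing and right-continuous, and the example gives part 1. For every confining $\pi$, Lemma~\ref{comp} gives $a(x_t^*)\le U_t-U_t^*$ and $b(x_t^*)\le D_t-D_t^*$. Taking infima shows that $\pi^*$ is confining. If $U$ keeps the state out of $\D^\uparrow$ given $D^*$, the same lemma shows that $(U\wedge U^*,D^*)$ is confining. Hence $U^*\le U$. The argument for $D^*$ is symmetric.

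The increments of $\pi^*$ after $t$ are confining from $x_t^*$. Conversely, continuing $\pi^*$ at $t$ by any schedule that is confining from $x_t^*$ gives a confining schedule. These two facts prove part 2. The second also shows that $\pi^*$ on $[0,t)$ depends only on the path on $[0,t]$.

By Lemma~\ref{comp} and upper semicontinuity, the triples $(x,\omega,\pi)$ with $\pi$ confining form a Borel subset of a standard Borel space. The sets $\{U_t^*<r\}$ and $\{D_t^*<r\}$ are projections of Borel sets, hence analytic and universally measurable. Since the filtration is complete and right-continuous, part 3 follows.

Finally, $(U^*+\varphi,D^*)$ along $\omega-\varphi$ produces states that lie below $x_t^*$ and agree with it on $[\ell,\infty)$. It is therefore confining, which gives part 4.
\end{proof}

\subsection{Optimality of the Least Reflection}

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $x\in\D$. Whether or not $\D^\uparrow$ and $\D^\downarrow$ intersect, the following are true.
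\begin{enumerate}
\item The least two-sided reflection is optimal: $J(x,\pi^*)=V(x)$. Its initial adjustment is almost surely $(a(x)^+,b(x)^+)$.
\item If $\sigma>0$, then $\pi^*(x,\omega)$ is the only two-sided reflection for every $\omega\in\Omega$.
\item If $\sigma>0$, then every optimal policy is indistinguishable from $\pi^*$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \citet{XZZ}, part 3 identifies $\pi^*$ with their optimal policy. The proof of part 1 starts from the inequality
\begin{equation}\label{below}
\pi^*\le\bar\pi\quad\text{almost surely},
\end{equation}
which follows from Proposition~\ref{barconf}. Because of it, a controller who has followed $\pi^*$ can always catch up with $\bar\pi$. The next lemma bounds the loss.

\begin{lemma}\label{loss}
For $x\in\W$ and $0<\delta<\ell$, let $L_\delta(x)=J_\delta(x,\pi^*)-V(x)$. Then
\[
0\le L_\delta(x)\le M\delta(1+\|x\|^p),\qquad \lim_{\delta\downarrow0}L_\delta(x)/\delta=0 .
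\]
\end{lemma}

\begin{proof}
Let $\tilde\pi$ equal $\pi^*$ on $[0,\delta)$ and $\bar\pi$ on $[\delta,\infty)$. By \eqref{below} it is a policy, and $\tilde\pi\le\bar\pi$. To control large backlogs, put $\check\pi=(\tilde U,\tilde D\wedge\widehat D(\tilde U))$. On $[0,\delta]$, the function $\widehat D(U)$ does not depend on $U$ and lies above $\bar D$. So $\check\pi$ continues $\pi^*$ at $\delta$, and Proposition~\ref{dp} gives
\[
0\le L_\delta(x)\le\E\int_0^\infty e^{-\gamma t}\big(f_t(\check\pi)-f_t(\bar\pi)\big)\,dt .
\]

Outside $I=[0,\delta)\cup[\ell,\ell+\delta)$ we have $\tilde H_t=\bar H_t$. Hence $f_t(\check\pi)\le f_t(\tilde\pi)\le f_t(\bar\pi)$ there.

On $I$ we bound the difference in two ways. First, it is at most $h(\check H_t)$, because $\check\pi\le\bar\pi$ and $h\ge0$. The only new orders that have arrived by a time $t\in I$ are those of $\pi^*$, and $\check D\le\widehat D(\tilde U)$. So part 1 of Proposition~\ref{least} gives
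\[
h(\check H_t)\le Y:=M(1+\|x\|+\|X\|_{2\ell})^p .
\]
Second, the difference is at most $\epsilon_\delta=\sup_{t\in I}|h(\tilde H_t)-h(\bar H_t)|$. Since $x\in\W$, Lemma~\ref{trunc} gives $\bar\pi_0=0$. Thus $|\tilde H_t-\bar H_t|\le\bar U_\delta+\bar D_\delta\to0$, and $\epsilon_\delta\to0$ almost surely.

Therefore $L_\delta(x)\le2\delta\,\E[Y\wedge\epsilon_\delta]$, and both claims follow.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{main}]
Let $g(t)=J_t(x,\pi^*)$. By \eqref{below}, $\bar\pi$ continues $\pi^*$ at $0$, so $g(0)=V(x)$. Part 2 of Proposition~\ref{least} and the independence of increments give
\[
g(t+\delta)-g(t)=e^{-\gamma t}\,\E L_\delta(x_t^*).
\]
Here $x^*_t\in\W$, and $\E\|x_t^*\|^p$ is locally bounded in $t$. By Lemma~\ref{loss}, $g$ is locally Lipschitz. By dominated convergence, its right derivative vanishes everywhere. So $g$ is constant and $\E C_t(\pi^*)\le V(x)$ for all $t$. Letting $t\to\infty$ proves optimality.

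Finally, $\pi_0^*\le\bar\pi_0=(a(x)^+,b(x)^+)$. Comparing $\pi^*$ with the zero schedule in Lemma~\ref{comp} gives the reverse inequality.
\end{proof}

\subsection{Uniqueness}

Throughout this subsection $\sigma>0$. Suppose first that $b$ is finite, and let $(U,D)$ be any two-sided reflection. Let $G_t$ be the value of $b$ at the profile $u\mapsto x(t+u)+U_{t-(\ell-u)^+}$. This profile is nondecreasing in $t$, so $G$ is nondecreasing. By upper semicontinuity, $G$ is right-continuous. Lemma~\ref{mono} and the minimality of $D$ give
\begin{equation}\label{skor}
b(x_t)=\omega_t+G_t-D_t,\qquad D_t=\sup_{s\le t}(\omega_s+G_s)^+ .
\end{equation}
In particular $b(x_\tau)=0$ at the first disposal time $\tau=\inf\{t:D_t>0\}$, if this is finite. If instead $b\equiv-\infty$, then $D\equiv0$ and $\tau=\infty$.

\begin{lemma}\label{marg}
For $x\in\D$ the marginal cost of disposal $B(x)=(\phi_x^\downarrow)'(0)$ exists. It is continuous and nonincreasing in $x$, satisfies $0\le B(x)\le M(1+\|x\|^p)$, and vanishes exactly when $b(x)\ge0$. For every bounded stopping time $\rho$,
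\begin{equation}\label{bsde}
B(x)=\E\Big[\int_0^\rho e^{-\gamma t}\big(\gamma\kd-h'(H_t^*)\big)\,dt+e^{-\gamma\rho}B(x_\rho^*)\Big].
\end{equation}
Almost surely, $B(x_t^*)>0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
A process that is the sum of $X$ and an adapted process of locally finite variation has continuous quadratic variation $\sigma^2t$. By the occupation time formula \citep[Chapter IV]{Protter}, it spends zero time in any fixed countable set. This applies to $H^*$ and the kinks of $h$.

Keep the policy $\pi^*(x,X)$ fixed. By dominated convergence, $w\mapsto J(x+w,\pi^*)$ is then differentiable at $0$. It lies above the convex function $V(x+w)$ and, by part 1 of Theorem~\ref{main}, touches it at $0$. So the latter is differentiable too, and
\[
B(x)=\E\int_0^\infty e^{-\gamma t}\big(\gamma\kd-h'(H_t^*)\big)\,dt .
\]
This gives the growth bound. With Proposition~\ref{least} and the strong Markov property, it gives \eqref{bsde}.

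If $x^n\to x$ in $\D$, the convex functions $\phi^\downarrow_{x^n}$ converge pointwise to $\phi_x^\downarrow$, so their derivatives at $0$ converge. Monotonicity follows from the last inequality in the proof of Lemma~\ref{mono}. The sign and zero set of $B$ follow from the definition of $b$. Finally, if $b$ is finite, \eqref{skor} shows that $b(x_t^*)$ is a process of the kind considered above. It is nonpositive and spends zero time at $0$.
\end{proof}

The next two lemmas are proved in the Appendix. The first is the key to uniqueness when the regions overlap. It will show that extra orders cause strictly smaller extra disposals over a short time.

\begin{lemma}\label{strict}
If $b$ is finite, then $b(x-m\one_{[0,\ell/2)})<b(x)$ for all $x\in\D$ and $m>0$.
\end{lemma}

\begin{lemma}\label{flat}
Suppose that $V$ is affine on the segment between $\xi,\xi'\in\D$, where $\xi=\xi'$ is allowed.
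\begin{enumerate}
\item Under any optimal policies from $\xi$ and $\xi'$, for each $t$, $V$ is almost surely affine between $\xi_t$ and $\xi'_t$.
\item If $h$ is not constant and $B(\xi)>0$, then $\xi(0)=\xi'(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 2 of Theorem~\ref{main}]
Write $\pi=\pi^*$ and let $\pi'\ge\pi$ be another two-sided reflection. Set $n(t)=\sup_{s\le t}(D'_s-D_s)$, with $n=0$ at negative times. The schedule $(U+n,D')$ produces states that lie below $x_t+n(t)-(D'_t-D_t)$, with equality on $[\ell,\infty)$. By Lemma~\ref{mono} they avoid $\D^\uparrow$. The minimality of $U'$ gives
\begin{equation}\label{un}
U'\le U+n .
\end{equation}
It is therefore enough to prove that $n\equiv0$. This is clear if $b\equiv-\infty$, so let $b$ be finite.

Suppose that $t_0=\inf\{t:n(t)>0\}$ is finite, and let $t_1=t_0+\ell/4$. The function
\[
q_s=b(x'_s)+D'_s-D_s=\omega_s+G'_s-D_s
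\]
is c\`adl\`ag. Since $b(x'_s)\le0$ and $D$ is nondecreasing, \eqref{skor} gives $n(t)=\sup_{s\le t}q_s^+$. Let $t=\inf\{s:q_s>n(t_1)/2\}$, so that $t\le t_1$. Then $m:=q_t=n(t)>0$. From $q_t\le D'_t-D_t\le n(t)$ we get
\[
b(x'_t)=0,\qquad D'_t-D_t=m .
\]
By \eqref{un}, $x'_t(u)\le x_t(u)+n\big(t-(\ell-u)^+\big)-m$. The middle term is at most $m$, and it vanishes for $u<\ell/2$. So $x'_t\le x_t-m\one_{[0,\ell/2)}$. Lemma~\ref{strict} now gives $b(x'_t)<b(x_t)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{main}]
If $h$ is constant, only the zero policy is optimal. Otherwise let $\pi$ be optimal. For each $t$, part 1 of Lemma~\ref{flat} shows that $V$ is almost surely affine between $x_t^*$ and $x_t$. By Lemma~\ref{marg} and part 2 of Lemma~\ref{flat}, $H_t=H_t^*$ for a.e.\ $(t,\omega)$. Thus all optimal policies have the same expected holding cost, and hence the same expected adjustment cost. They all lie below $\bar\pi$, so they all equal $\bar\pi$.
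\end{proof}

\subsection{When the Regions Overlap}

The last result, proved in the Appendix, shows that the case excluded by \eqref{sep} occurs for every lead time and every Brownian drift and positive variance.

\begin{proposition}\label{overlap}
Suppose that $h(v)\to\infty$ as $|v|\to\infty$ and that the support of $X_\ell$ is unbounded below. There is $k_0>0$ such that $\D^\uparrow\cap\D^\downarrow\neq\emptyset$ whenever $\ku,\kd\le k_0$.
\end{proposition}

From a state in the intersection, the optimal policy $\pi^*$ orders $a(x)$ and disposes of $b(x)$ at the same instant.

\section{Conclusions and Discussion}\label{disc}

Two-sided reflection is optimal whether or not the adjustment regions overlap. With a Gaussian component in the noise, both the reflection and the optimal policy are unique. Two further models reduce to ours.

First, the unit costs need not be positive. Consider only policies with finite expected discounted adjustments. For any $\lambda\in\R$, replacing $(h(v),\ku,\kd)$ by
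\[
\big(h(v)-\gamma\lambda v,\ \ku+\lambda e^{-\gamma\ell},\ \kd-\lambda\big)
\]
changes \eqref{cost} by an amount that does not depend on the policy. So Theorem~\ref{main} applies whenever some $\lambda\in(-\ku e^{\gamma\ell},\kd)$ makes the new holding cost bounded below. This covers free disposal and salvage values.

Second, disposals may have their own lead time $\ell^\downarrow<\ell^\uparrow$, with backlogging allowed. Proposition 7.1 of \citet{XZZ} reduces this model to lead time $\ell^\uparrow-\ell^\downarrow$ and holding cost $e^{-\gamma\ell^\downarrow}\E h(v+X_{\ell^\downarrow})$. The reduction uses only stationary independent increments, and the new cost satisfies Assumption~\ref{ass}.

The condition $\sigma>0$ cannot be dropped from part 3 of Theorem~\ref{main}. If $X\equiv0$, $h(v)=\gamma\kd|v|$ and $x\equiv1$, every policy with $U=0$ and $D\le1$ is optimal. We have not determined whether part 2 holds when $\sigma=0$. We also do not treat the average cost criterion, and we have no closed form for $a$ and $b$.

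\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{dp}]
Conditionally on the past up to $t$, the schedule $\pi'_{t+\cdot}-\pi_t$ is a policy for the state $x_t$ and the noise $X_{t+\cdot}-X_t$. Hence $J(x,\pi')\ge J_t(x,\pi)$.

For the converse, fix $\epsilon>0$ and $\xi\in\LL$, and let $\pi^\xi$ be $\epsilon/2$-optimal at $\xi$. For $\lambda\in(0,1)$, convexity gives
\[
J\big(\xi',(1-\lambda)\pi^\xi\big)\le(1-\lambda)J(\xi,\pi^\xi)+\lambda J\big(\xi+(\xi'-\xi)/\lambda,\,0\big).
\]
So, for small $\lambda$, the policy $(1-\lambda)\pi^\xi$ is $\epsilon$-optimal throughout a neighborhood of $\xi$. Countably many such neighborhoods cover $\LL$. Continuing $\pi$ with the policy of the first one that contains $x_t$ costs at most $J_t(x,\pi)+\epsilon$.
\end{proof}

The next two proofs assume $\sigma>0$ and use three facts about the noise. Call an event \emph{decreasing} if it is preserved when a nondecreasing $\varphi\in\Omega$ is subtracted from the path. By part 4 of Proposition~\ref{least}, the event that $\pi^*$ makes no disposal up to a given time is decreasing.

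\begin{enumerate}
\item[(F1)] Adding $\lambda(t\wedge T)$ to the path preserves null sets, by the Cameron--Martin theorem.

\item[(F2)] Let $\xi\in\D$, $T>0$, $v<v'$ and $\xi(0)<v'$. With positive probability, $\xi(t)+X_t$ enters $(v,v')$ before time $T$ and before reaching $[v',\infty)$.

To see this, shrink $T$ until $\xi$ varies by less than $(v'-v)/3$ on $[0,T]$. The event that $X$ has no jump larger than $(v'-v)/3$ on $[0,T]$ has positive probability. Add a large drift and use (F1).

\item[(F3)] If $A$ is decreasing, then $\PP(A\cap\{X_T\le-r\})\ge\PP(A)\,\PP(X_T\le-r)$.

Let $\sigma W$ be the Brownian part of $X$. Condition on its bridge over $[0,T]$ and on its increments after $T$, which does not affect the law of $X_T$. Both indicators are nonincreasing in $W_T$. Both increase when a negative jump is added and decrease when a positive jump is added. Apply Chebyshev's association inequality in $W_T$. Then apply the Harris--FKG inequality to the Poisson measure of jumps \citep[Theorem 20.4]{LP}. It states that two square-integrable functions of a Poisson process are nonnegatively correlated if both increase on adding a point in a given set and decrease on adding a point outside it.
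\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{strict}]
Since $b$ is finite, so is $c$. Put $T=\ell/4$ and
\[
\Gamma_\theta(\zeta)=B(\zeta+\theta-m\one_{[0,T)})-B(\zeta),\qquad\zeta\in\D .
\]
Then $\Gamma_0\ge0$. By compactness and Lemma~\ref{marg}, $\Gamma_\theta\to\Gamma_0$ as $\theta\downarrow0$, uniformly on each set $\{\|\zeta\|\le R\}$.

\emph{Step 1: a comparison.} Let $\xi\in\D$, $0\le\theta<m$, $0<\eta<\ell$ and $\xi'=\xi+\theta-m\one_{[0,\eta)}$. Let $(U,D)$ and $(U',D')$ be the least reflections from $\xi$ and $\xi'$, and let $\tau$ be the first disposal time of the former. From $\xi'$, the schedule $(U,D+\theta)$ produces the states $\xi_t-m\one_{[0,\eta-t)}$, which lie in $\W$. Hence $U'\le U$, and
\begin{equation}\label{cmp}
\xi'_t\le\xi_t+D_t+\theta-m\one_{[0,\eta-t)} .
\end{equation}
For a stopping time $\rho\le\tau\wedge\eta$, \eqref{bsde} gives
\begin{equation}\label{diff}
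B(\xi')-B(\xi)=\E\Big[\int_0^\rho e^{-\gamma t}\big(h'(H_t)-h'(H'_t)\big)\,dt+e^{-\gamma\rho}\big(B(\xi'_\rho)-B(\xi_\rho)\big)\Big].
\end{equation}
The integrand is nonnegative by \eqref{cmp}. On $\{\rho=\tau\}$ the last term is nonnegative, because $B(\xi_\tau)=0$.

\emph{Step 2: $\Gamma_0(\xi)>0$ whenever $\xi(0)<c$.} Take $\theta=0$, $\eta=T$ and $\rho=\tau\wedge T$. By \eqref{cmp}, the last term of \eqref{diff} is now also nonnegative on $\{\rho<\tau\}$. By (F2), with positive probability $\xi(t)+X_t$ enters $(c,c+m)$ at some $t<T$, before reaching $[c+m,\infty)$. Consider this event. If $\tau>t$, then $H'<c<H$ just after $t$, so the integral in \eqref{diff} is positive. If $\tau\le t$, then $H'_\tau<c$, so $B(\xi'_\tau)>0=B(\xi_\tau)$. This proves the claim.

\emph{Step 3: conditioning on no disposal.} Suppose the lemma fails at $x$. After adding a constant to $x$, we have $b(x)=b(x-m\one_{[0,2T)})=0$. For $0<\theta<m\wedge1$, apply Step 1 with $\xi=x-\theta$ and $\eta=2T$. Then $\xi'=x-m\one_{[0,2T)}$ and $B(\xi')=0<B(\xi)$. Choose $r>0$ with $x(\ell)-r\le c-1$, and put
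\[
\kappa=\inf\{t:X_t\le-r\},\qquad\rho=\tau\wedge\kappa\wedge T,\qquad A=\{\rho<\tau\}.
\]
By \eqref{cmp} and \eqref{diff}, $\E[e^{-\gamma\rho}\Gamma_\theta(\xi_\rho);A]<0$. So $\PP(A)>0$. Writing $\PP_\theta=\PP(\,\cdot\mid A)$, we have
\begin{equation}\label{neg}
\E_\theta\big[e^{-\gamma\rho}\Gamma_\theta(\xi_\rho)\big]<0 .
\end{equation}
Subtracting a nondecreasing function from the path can only delay $\tau$ and advance $\kappa$. So $A$ is decreasing, and (F3) gives
\begin{equation}\label{fkg}
\PP_\theta(\kappa\le T)\ge q:=\PP(X_T\le-r)>0 .
\end{equation}

\emph{Step 4: $\|\xi_\rho\|^p$ is uniformly integrable under the laws $\PP_\theta$.} For $s<\tau$ we have $0\ge b(\xi_s)\ge b(\xi+X_s)=X_s-\theta$. Also $X_s>-r$ for $s<\rho$. By Proposition~\ref{least}, on $A$ we therefore have $\|\xi_\rho\|\le M(1+(\Delta X_\rho)^-)$, where $\Delta X_\rho$ is the jump at $\rho$ and $M$ does not depend on $\theta$.

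Let $N=(-\infty,-r-1)$. If $\nu(N)=0$, there is nothing more to prove. Otherwise, a jump with size in $N$ at a time $s\le\rho$ takes $X$ below $-r$ and the content below $c$. Hence $s=\kappa=\rho$. Also $s\ne\tau$, because $H_\tau\ge c$. So $A$ occurs. For $g\ge0$ supported on $N$, the compensation formula now gives
\[
\E[g(\Delta X_\rho);A]=\E[\rho]\int g\,d\nu .
\]
Taking $g=\one_N$ shows that $\E[\rho]\,\nu(N)\le\PP(A)$. Thus $\E_\theta\, g(\Delta X_\rho)\le\nu(N)^{-1}\int g\,d\nu$. Since $\int_N|j|^p\,\nu(dj)<\infty$, the claim follows.

\emph{Step 5: the contradiction.} By Step 4, choose $R$ with $\PP_\theta(\|\xi_\rho\|>R)\le q/2$ for all $\theta$. The set
\[
\mathcal K=\{\zeta\in\D:\|\zeta\|\le R,\ \zeta\le c-1\text{ on }[0,T)\}
\]
is compact. By Step 2, $\Gamma_0\ge\epsilon$ on $\mathcal K$ for some $\epsilon>0$. On $A\cap\{\kappa\le T\}$ we have $\rho=\kappa$, and $\xi_\rho(u)\le x(\ell)-r\le c-1$ for $u<T$, since no new order is due by time $2T$. So \eqref{fkg} gives $\PP_\theta(\xi_\rho\in\mathcal K)\ge q/2$, and
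\[
\E_\theta\big[e^{-\gamma\rho}\Gamma_0(\xi_\rho)\big]\ge e^{-\gamma T}\epsilon q/2 .
\]
By Step 4 and the growth bound on $B$, $\E_\theta|\Gamma_\theta(\xi_\rho)-\Gamma_0(\xi_\rho)|\to0$ as $\theta\downarrow0$. This contradicts \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
The average of the two policies is optimal from $(\xi+\xi')/2$. For each of the three policies, $J_t$ equals the optimal cost. So equality holds in the convexity inequalities for $V$ and for $h$. This proves part 1. It also shows that $h$ is affine between $H_t$ and $H'_t$ for a.e.\ $(t,\omega)$.

For part 2, use the least reflections from $\xi$ and $\xi'$, with first disposal times $\tau$ and $\tau'$. If $V$ is affine on a segment, a subgradient at its midpoint is a subgradient at both ends, so $B$ takes the same value there. Hence $B(\xi')=B(\xi)>0$. By right-continuity, almost surely $B(\xi_t)=B(\xi'_t)$ for all $t$. The zero--one law and \eqref{bsde} with $\rho=0$ show that $\tau,\tau'>0$ almost surely.

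Let $c'=c$ if $c$ is finite. Otherwise let $c'$ be any point near which $h$ is not affine; one exists because $h$ is nonnegative and not constant. In both cases $h$ is not affine near $c'$. So, almost surely, $c'$ never lies strictly between $H_t$ and $H'_t$.

Suppose, by symmetry, that $\xi'(0)>\xi(0)$. Choose $\delta>0$ and $T\in(0,\ell)$ with $\xi'-\xi>\delta$ on $[0,T]$. As long as neither system has disposed and $t\le T$, we have $H_t=\xi(t)+X_t$ and $H'_t>H_t+\delta$. For a contradiction, it suffices to show that $H$ visits $(c'-\delta,c')$ during this period with positive probability.

If $\xi(0)<c'$, then (F2) shows that, with positive probability, $\xi(t)+X_t$ enters this interval before $T$ while staying below $c'$. Up to that time $H_s<c$, so $B(\xi'_s)=B(\xi_s)>0$ and neither system disposes.

If $\xi(0)\ge c'$, shrink $T$ so that the event
\[
\{\tau\wedge\tau'>T\}\cap\{|\Delta X_s|\le\delta/2\text{ for all }s\le T\}
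\]
has positive probability. It is preserved by subtracting $\lambda(t\wedge T)$ for $\lambda>0$. By (F1), with positive probability it occurs together with $\xi(T)+X_T<c'-\delta$. The downward jumps of $H$ are then at most $\delta/2$, so $H$ visits $(c'-\delta,c')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{overlap}]
After translating and subtracting a constant, assume that $\min h=h(0)=0$. Choose $v_1$ and $k_1>0$ with $h'(v_1)>\gamma k_1$. For the costs $\ku=\kd=k_1$, the function $b$ is finite. Otherwise $D^*\equiv0$, and Theorem~\ref{main} would give $V(w)\ge h'(v_1)w/\gamma-M$. This contradicts $V(w)\le k_1w+V(0)$ for large $w$. So there is a constant state $w_1>0$ with $b(w_1)>0$.

This persists for all smaller costs. Let $J^1$ be the cost functional for $(k_1,k_1)$ and $J$ the one for smaller costs. Let $\pi^1$ and $\pi$ be their greatest optimal policies from $w_1$, and omit the state from the notation. Since $J^1-J$ is nondecreasing in the policy, Theorem~\ref{lnat} gives
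\[
J(\pi\vee\pi^1)-J(\pi)\le J(\pi^1)-J(\pi\wedge\pi^1)\le J^1(\pi^1)-J^1(\pi\wedge\pi^1)\le0 .
\]
So $\pi\ge\pi^1$, and $b(w_1)>0$ by Lemma~\ref{trunc}.

Now suppose that $\ku,\kd\le k_1$ and that the regions are disjoint. Then $a(w_1)\le0$. By Lemma~\ref{mono}, no state with $x(\ell)\ge w_1$ lies in $\D^\uparrow$. From the initial state $0$, the minimality of $U^*$ gives $U_t^*\le\sup_{s\le t}(w_1-X_s+D_s^*)$. Hence
\[
H^*_{t+\ell}\le w_1+\sup_{s\le t}(X_t-X_s)+(X_{t+\ell}-X_t).
\]
The last increment is independent of the preceding term and unbounded below. So the expected discounted holding cost after time $\ell$ is at least some $\epsilon>0$ that does not depend on $\ku,\kd$. By Theorem~\ref{main},
\begin{equation}\label{low}
V(0)\ge m_0+\epsilon,\qquad m_0=\inf_D\E\int_0^\ell e^{-\gamma t}h(X_t-D_t)\,dt .
\end{equation}

On the other hand, choose $D$ on $[0,\ell)$ within $\epsilon/3$ of this infimum. Since $h$ is nonincreasing on $(-\infty,0]$, we may take $D_t\le\sup_{s\le t}X_s$. Order at a constant rate $R$. From time $\ell$ on, dispose of just enough to keep $H\le0$. For $t>\ell$, we have $|H_t|\le M\|X\|_t$ uniformly in $R$, and $H_t\to0$ almost surely as $R\to\infty$. By dominated convergence, some $R$ makes the holding cost after $\ell$ smaller than $\epsilon/3$. This policy does not depend on $\ku,\kd$, and its expected discounted adjustments are finite. Thus $V(0)\le m_0+2\epsilon/3+M(\ku+\kd)$, which contradicts \eqref{low} when the costs are small enough.
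\end{proof}

\end{document}
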